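\documentclass[aps,preprint,groupedaddress,showpacs]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\done}{\hfill$\square$}
\begin{document}

\title{Optimal states of the apparatus at fixed energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the Stern-Gerlach model of measurement, the motion of a particle records its spin. Gaussian wavepackets have been proposed as the preferred initial states of this apparatus. We optimize over all initial states of bounded mean energy, for every coupling strength and interaction time. When position or momentum is read, the best state is the ground state of a finite square well added to the energy operator. When any readout is allowed, it is the ground state of an oscillator with an added cosine potential. Neither state is Gaussian, and in both cases the error vanishes at a finite threshold energy, which we determine. The first result holds for every spin. The second gives the exact energy-constrained diamond distance between two displacement channels.

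\vspace{0.5cm}
{\bf Keywords}

\vspace{0.5cm}
{\bf Stern-Gerlach measurement, optimal pointers, energy constraints, non-Gaussian states}
\end{abstract}

\pacs{03.65.Ta ; 03.65.Ud}
\maketitle

\section{Introduction}

A quantum measurement begins with a unitary interaction that attaches a different state of the apparatus to each eigenstate of the measured observable \cite{von}. For a spin-$1/2$ system and an apparatus prepared in $|\phi\rangle$,
\begin{equation}
(c_+|\!\uparrow\rangle+c_-|\!\downarrow\rangle)|\phi\rangle\longrightarrow
c_+|\!\uparrow\rangle|\phi_+\rangle+c_-|\!\downarrow\rangle|\phi_-\rangle .
\end{equation}
The resulting record can be judged in two ways. One can ask how reliably a pointer variable, such as position, distinguishes $\phi_+$ from $\phi_-$. One can also ask how small the overlap $\langle\phi_+|\phi_-\rangle$ is, since it multiplies the off-diagonal elements of the spin density matrix. These criteria differ, because orthogonal states can overlap in space \cite{home,kumari}.

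Venugopalan \cite{av} examined the correlations and the off-diagonal elements for three initial states of a Stern-Gerlach apparatus: a plane wave, a position eigenstate and a Gaussian wavepacket. The Gaussian emerged as the preferred one. To ask for the best of \emph{all} states one must limit some resource, since otherwise the error can be made arbitrarily small. We limit the mean energy.

Partial answers are known. Silva \emph{et al.}\ \cite{silva} found the non-Gaussian pointers that optimize information against disturbance, with no energy constraint. At fixed energy, the overlap problem is that of discriminating two phase-space displacements. Squeezed vacuum is the best Gaussian state for this task \cite{zhuang}. Fock and cat states give zero overlap at particular displacements \cite{khalili,gorshenin,gk}, and grid states have recently been compared with Gaussian ones \cite{koudia}. The strongest result we know that covers all states and energies is due to Becker, Datta, Lami and Rouz\'e \cite{becker}. For a relative displacement of length $k$ and at most $n$ quanta on average, they bound the least modulus $C$ of the overlap by
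\begin{equation}
\cos\big(\min\{kf,\pi/2\}\big)\le C\le e^{-k^2f^2/2},\qquad
f=\frac{\sqrt n+\sqrt{n+1}}{\sqrt2}.
\label{bdlr}
\end{equation}
Exact optimal states are known for discriminating phase rotations \cite{nair}, which commute with the energy. To our knowledge they have not been found for displacements, under either criterion.

Here we find them under both. The main difficulty lies in the position or momentum readout. There the state and the decision rule must be optimized together, which is not a convex problem. A state with many fringes, read by an oscillating rule, might outperform every single packet. We prove that it never does. The next section sets up the model, and Sec.~III contains the results and their proofs.

\section{A model for measurement at fixed energy}

We use the Hamiltonian of Ref.~\cite{av},
\begin{equation}
H=\lambda\sigma_z+\frac{p^2}{2m}+\epsilon z\sigma_z ,\qquad \epsilon>0 .
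\label{H}
\end{equation}
Suppose that the particle is prepared in a harmonic trap of frequency $\omega$ and released at $t=0$. Put $\ell=\sqrt{\hbar/m\omega}$, $x=z/\ell$, $P=p\ell/\hbar$, $\tau=\omega t$ and $g=\epsilon\ell/\hbar\omega$. The initial state $\rho$ of the apparatus may be pure or mixed, subject to
\begin{equation}
\Tr\,\rho h_\nu\le E,\qquad h_\nu=P^2+\nu x^2,\qquad \nu\in\{0,1\}.
\label{budget}
\end{equation}
For $\nu=1$ this bounds the mean number of trap quanta by $n=(E-1)/2$. For $\nu=0$ it bounds only the kinetic energy, by $K=\hbar\omega E/2$, and $\omega$ merely fixes the units. The spectrum of $h_\nu$ starts at $\nu$, so we take $E>\nu$. Energies are understood as quadratic forms, and the spin values are taken to be equally likely.

In the interaction picture the coupling is $g\sigma_z(x+\tau P)$, whose commutators at different times are numbers. Up to phases, the two branches therefore evolve by
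\begin{equation}
U_\pm=e^{-i\tau P^2/2}e^{\mp ikX/2},\qquad
X=\frac{2x+\tau P}{\sqrt{4+\tau^2}},\qquad k=g\tau\sqrt{4+\tau^2}.
\label{U}
\end{equation}
Their overlap is $\chi=\Tr\,\rho e^{ikX}$. The Heisenberg position and momentum are $x+\tau P\mp g\tau^2/2$ and $P\mp g\tau$. Reading either of them amounts to measuring $q\mp a$, with
\begin{equation}
\begin{array}{lll}
\text{position, }\nu=0:\quad & q=x+\tau P, & a=g\tau^2/2,\\
\text{position, }\nu=1:\quad & q=(x+\tau P)/\sqrt{1+\tau^2},\quad & a=g\tau^2/(2\sqrt{1+\tau^2}),\\
\text{momentum, }\nu=1:\quad & q=P, & a=g\tau .
\end{array}
\label{cases}
\end{equation}
(For $\nu=0$ a momentum readout is trivial, since a state with narrow momentum support gives zero error at arbitrarily small cost.)

Free evolution preserves $h_0$, and phase-space rotations preserve $h_1$. Hence in each case of (\ref{cases}) we have $h_\nu=-d^2/dq^2+V(q)$ in the $q$ representation, with $V(q)=\nu q^2$. A wave function $u(q)$ corresponds to the initial state $e^{i\tau P^2/2}u$ in the first case. In the other two it corresponds to $e^{i\vartheta h_1/2}u$, with $\vartheta=\arctan\tau$ and $\vartheta=\pi/2$ respectively.

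Let $\mu(q)$ be the probability density of $q$ in the state $\rho$. The best decision rule picks the spin value with the larger likelihood, and its error probability is
\begin{equation}
P_{\rm err}=\frac{1-T[\mu]}{2},\qquad
T[\mu]=\frac12\int|\mu(q-a)-\mu(q+a)|\,dq .
\label{T}
\end{equation}
Our two problems are to maximize $T$ and to minimize $|\chi|$ under (\ref{budget}).

\section{Analysis}

\subsection{Apparatus read in position or momentum}

Fix $a>0$, and let $\one_b$ be the indicator function of $[b-a,b+a]$. For $\beta>0$, let $e=e(\beta)$ be the lowest eigenvalue of
\begin{equation}
h_\nu-\beta\,\one_0(q),
\label{well}
\end{equation}
and let $u$ be its positive normalized eigenfunction. This eigenvalue is simple and isolated, and $\nu-\beta<e<\nu$.

Symmetric decreasing rearrangement does not increase $\int|\phi'|^2$ or $\int q^2|\phi|^2$. It also puts at least as much weight in $[-a,a]$ as $\phi$ had in $[b-a,b+a]$ \cite{lieb}. It follows that
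\begin{equation}
h_\nu-\beta\one_b\ge e\quad\text{for every }b,
\label{offcentre}
\end{equation}
and that $u$ is even and nonincreasing in $|q|$. The eigenvalue equation prevents $u$ from being constant on an interval, so the decrease is strict. In particular,
\begin{equation}
T[u^2]=\int_{-a}^a u^2\,dq .
\end{equation}
The following inequality is the central step.

\medskip\noindent
{\bf Lemma.} {\it Every normalized $\phi$ of finite energy satisfies
\begin{equation}
\langle\phi|h_\nu|\phi\rangle-\beta\,T[|\phi|^2]\ge e(\beta).
\label{key}
\end{equation}
Equality holds exactly when $\phi=u$, up to a phase and, if $\nu=0$, a translation.}

\medskip\noindent
{\it Proof.} We will view an arbitrary decision rule as a well whose centre $b$ moves to the right as $q$ increases. We then complete a square using the solutions for fixed wells, as in the classical method of fields of extremals.

\medskip\noindent
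{\it Step 1: displaced wells.} For $b\le0$, let $u_b$ be the solution of
\[
-u_b''+(V-\beta\one_b-e)u_b=0
\]
that decays and is positive near $-\infty$. For $q<b-a$ it is an exponential or a parabolic cylinder function, which we choose independently of $b$. Note that $u_0$ is proportional to $u$.

The function $u_b$ has no zero. Otherwise we could cut it off at a zero and obtain a state in which $h_\nu-\beta\one_b$ has mean $e$. By (\ref{offcentre}) this would be a ground state vanishing on a half-line, which is impossible.

We claim that
\begin{equation}
u_b(q)>u_b(b-a)\qquad\text{for }|q-b|<a .
\label{edge}
\end{equation}
To see this we use a Sturm comparison. Suppose that $f_1,f_2>0$ on $[0,\infty)$, that $f_i''=Q_if_i$ with $Q_2\le Q_1$, and that $f_1\in L^2$. Then $f_2/f_1$ is nondecreasing. Indeed, the Wronskian $f_2'f_1-f_2f_1'$ is nonincreasing. If it reached a value $-\delta<0$, then $(f_2/f_1)'\le-\delta/f_1^2$ from there on. Since $\int^\infty f_1^{-2}=\infty$, the ratio would become negative.

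Take $f_1(r)=u_b(b-r)$. For $b\le0\le r$, the potential $V(b-r)$ is at least as large as both $V(r)$ and $V(b+r)$. The choice $f_2(r)=u(r)$ shows that $f_1/u$ is nonincreasing, so $f_1$ is strictly decreasing. The choice $f_2(r)=u_b(b+r)$ gives $f_2\ge f_1$, because the two agree at $r=0$. Thus $u_b(b\pm r)\ge f_1(r)>f_1(a)$ for $0\le r<a$, which is (\ref{edge}).

\medskip\noindent
{\it Step 2: logarithmic derivatives.} On the strip $|q-b|\le a$ define
\[
y(q,b)=-\frac{u_b'(q)}{u_b(q)}\quad(b\le0),\qquad y(q,b)=-y(-q,-b)\quad(b\ge0).
\]
The definitions agree at $b=0$ since $u$ is even, and $y$ is smooth on each closed half of the strip. On both halves,
\begin{equation}
\partial_qy=y^2+e+\beta-V .
\label{riccati}
\end{equation}
For $b\le 0$, the boundary value $y(b-a,b)$ is determined by the solution outside the well. Its derivative with respect to $b$ is therefore $y^2+e-V$. Subtracting (\ref{riccati}) gives $\partial_by=-\beta$ at $q=b-a$. Differentiating (\ref{riccati}) gives $\partial_q(\partial_by)=2y\,\partial_by$, and hence
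\[
\partial_by(q,b)=-\beta\,\frac{u_b(b-a)^2}{u_b(q)^2}\qquad(b\le0).
\]
By (\ref{edge}) and reflection, on both halves of the strip
\begin{equation}
\beta+\partial_by\ge0,\quad\text{with strict inequality for }|q-b|<a .
\label{sign}
\end{equation}

\medskip\noindent
{\it Step 3: an arbitrary decision rule.} Let $\mu=|\phi|^2$ and $A=\{q:\mu(q-a)>\mu(q+a)\}$, with indicator function $I_A$. Then
\[
T[\mu]=\int W\mu\,dq,\qquad W(q)=I_A(q+a)-I_A(q-a).
\]
Define
\[
G(q)=\int_{q-a}^{q+a}I_A(r)\,dr-a,\qquad b(q)=q-G(q).
\]
These functions are Lipschitz, and $|G|\le a$. Almost everywhere, $G'=W$ and $b'=1-W\ge0$. The curve $(q,b(q))$ stays in the strip, so $w(q)=y(q,b(q))$ is defined and locally Lipschitz.

Since $b$ is monotone, the sets where $b<0$, $b=0$ and $b>0$ are intervals. The chain rule on each of them, together with (\ref{riccati}) and (\ref{sign}), gives almost everywhere
\[
w'=w^2+e-V+\beta W+R,\qquad R=(1-W)(\beta+\partial_by)\ge0 .
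\]
For any smooth $\psi$ of compact support, integration by parts now yields
\begin{equation}
\int\Big(|\psi'|^2+(V-\beta W-e)|\psi|^2\Big)dq
=\int\Big(|\psi'+w\psi|^2+R|\psi|^2\Big)dq .
\label{square}
\end{equation}
Keep $W$ fixed and let $\psi\to\phi$ in the form norm of $h_\nu$. The left side converges, and so does the right side when restricted to any bounded interval. Thus (\ref{square}) holds for $\phi$ with ``$\ge$'' in place of ``$=$''. This proves (\ref{key}).

\medskip\noindent
{\it Step 4: equality.} The states named in the Lemma give equality. Conversely, equality forces $\phi'=-w\phi$, so $\phi$ has constant phase and no zeros. It then forces $R=0$ almost everywhere. By (\ref{sign}), $G'=1$ almost everywhere on $\{|G|<a\}$, while $G'=0$ almost everywhere on $\{|G|=a\}$. So $G$ is either constant or rises once from $-a$ to $a$ with unit slope.

A constant $G$ would give $W=0$ and $\langle h_\nu\rangle=e<\nu$, which is impossible. Hence $W=\one_{b_0}$ for some $b_0$, and $\phi$ is a ground state of $h_\nu-\beta\one_{b_0}$ with eigenvalue $e$. For $\nu=0$ it is a translate of $u$. For $\nu=1$, rearranging $\phi$ and centring the well cannot bring the mean below $e$, so it must leave $\int q^2|\phi|^2$ unchanged. Among sets of given measure, only the centred interval minimizes $\int q^2dq$. Applied to the level sets of $|\phi|$, this shows that $|\phi|$ equals its rearrangement, which must be $u$. \done

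\medskip
Let $E_Q$ be the lowest eigenvalue of $h_\nu$ on $[-a,a]$ with Dirichlet boundary conditions. For $\nu=0$ it is $\pi^2/4a^2$. For $\nu=1$ it is the smallest positive root of
\begin{equation}
M\Big(\frac{1-E_Q}{4},\frac12,a^2\Big)=0,
\label{kummer}
\end{equation}
where $M$ is Kummer's function.

\medskip\noindent
{\bf Theorem 1.} {\it For $\nu<E<E_Q$ there is exactly one $\beta>0$ with $E=e(\beta)-\beta e'(\beta)$. The least error over all states obeying (\ref{budget}) and all decision rules is
\begin{equation}
P_{\rm err}^{\min}=\frac{1+e'(\beta)}2>0 .
\end{equation}
It is attained only by the ground state $u$ of (\ref{well}), up to translation if $\nu=0$. This state is not Gaussian. Zero error is possible if and only if $E\ge E_Q$.}

\medskip\noindent
{\it Proof.} The eigenvalue $e(\beta)$ is analytic. First-order perturbation theory shows that $u$ has $T[u^2]=-e'$ and energy $E(\beta)=e-\beta e'$. Second-order perturbation theory gives $e''<0$, since $\one_0u$ is not proportional to $u$. Hence $E(\beta)$ is strictly increasing. It tends to $\nu$ as $\beta\to0$, because $\nu\le E(\beta)\le e+\beta<\nu+\beta$.

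Using the Dirichlet ground state as a trial function in (\ref{well}) gives
\[
E(\beta)+\beta\,(1-T[u^2])=e+\beta\le E_Q .
\]
As $\beta\to\infty$, the functions $u$ therefore stay bounded in $H^1$, and their weight outside $[-a,a]$ tends to zero. A subsequence converges, weakly in $H^1$ and strongly in $L^2$, to a normalized function supported in $[-a,a]$. Lower semicontinuity of the energy gives $\lim E(\beta)\ge E_Q$. So $E(\beta)$ maps $(0,\infty)$ onto $(\nu,E_Q)$.

Now apply the Lemma to each eigenvector of $\rho$. Since $T$ is convex in $\mu$,
\[
T[\mu]\le\frac{E-e(\beta)}{\beta}=-e'(\beta)<1 .
\]
Equality requires every eigenvector of nonzero weight to be $u$, or a translate when $\nu=0$. Positive functions cannot be orthogonal, so $\rho$ is then pure. The function $u$ is not Gaussian, since $u''$ jumps at $\pm a$. Finally, for $E\ge E_Q$ the Dirichlet ground state, extended by zero, is admissible and has $T=1$. \done

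\medskip
The best rule for the state $u$ is simply to read the sign of the pointer. At $E=E_Q$ the two branches have disjoint supports, so $\chi=0$ as well. A single state of finite energy then meets both criteria of Ref.~\cite{av} exactly, which no Gaussian does at any energy.

\subsubsection{With self Hamiltonian}

For a position readout at fixed kinetic energy the solution is elementary. With $0<\theta<\pi/2$ and $\beta=\theta^2/(a\cos\theta)^2$,
\begin{equation}
u(q)\propto
\begin{cases}
\cos(\theta q/a), & |q|\le a,\\
\cos\theta\,\exp[-\theta\tan\theta\,(|q|/a-1)], & |q|>a .
\end{cases}
\label{cosexp}
\end{equation}
The right side has squared norm $a(\theta+\cot\theta)/\theta$, of which $a\cos^2\theta\cot\theta/\theta$ lies outside the well. Its derivative has squared norm $\theta^2/a$. Since $Ea^2=K\epsilon^2t^4/2m\hbar^2$, Theorem 1 gives the complete relation between energy, time and error:
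\begin{equation}
\frac{K\epsilon^2t^4}{2m\hbar^2}=\frac{\theta^3\tan\theta}{1+\theta\tan\theta},
\qquad
P_{\rm err}^{\min}=\frac{\cos^2\theta}{2(1+\theta\tan\theta)} .
\label{closed}
\end{equation}
The position at time $t$ can reveal the spin with certainty if and only if
\begin{equation}
K\ge\frac{\pi^2m\hbar^2}{2\epsilon^2t^4}.
\label{threshold}
\end{equation}

For comparison, a Gaussian obeying (\ref{budget}) has variance at least $1/4E$ in $q$, so its error is at least $\frac12\mathrm{erfc}(a\sqrt{2E})$. At short times this corresponds to $T\simeq2a\sqrt{2E/\pi}$, whereas (\ref{closed}) gives $T\simeq2a\sqrt E$. The best Gaussian thus needs $\pi/2$ times the optimal energy in a weak measurement, and the factor diverges as the required error tends to zero.

The profile (\ref{cosexp}) is familiar in robust statistics, where its square minimizes the Fisher information for a prescribed weight in a prescribed interval \cite{robust}; see also Ref.~\cite{dehesa} for the Dirichlet limit. That fact solves our problem when the decision rule is fixed to be a single threshold. The Lemma supplies the optimality over all rules.

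\subsubsection{Without self Hamiltonian}

If only the last term of (\ref{H}) is kept, then $X=x$ and $k=2g\tau$. Position carries no record, as noted in Ref.~\cite{av}. Momentum is described by the last line of (\ref{cases}), so $a=k/2$. Dropping $q^2$ for a lower bound, and using $\cos(\pi q/2a)$ as a trial function for an upper bound, we find for $\nu=1$
\begin{equation}
\frac{\pi^2}{k^2}<E_Q\le\frac{\pi^2}{k^2}+k^2\Big(\frac1{12}-\frac1{2\pi^2}\Big).
\label{EQ}
\end{equation}
As an exact example, at $g\tau=1/\sqrt2$ Eq.~(\ref{kummer}) gives $E_Q=5$. A mean of two quanta is then necessary and sufficient for a perfect record. A state achieving it has momentum wave function proportional to $(1-2P^2)e^{-P^2/2}$ for $|P|\le1/\sqrt2$, and zero elsewhere. Its record remains perfect at all later times, with or without the self Hamiltonian.

\subsection{Apparatus read by an arbitrary measurement}

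We now take $\nu=1$ and allow any measurement on the apparatus. We also allow entanglement with an ancilla whose energy is not counted. Applying Helstrom's formula \cite{helstrom} to a purification gives
\begin{equation}
P_{\rm err}\ge\tfrac12\Big(1-\sqrt{1-|\chi|^2}\Big),
\label{helstrom}
\end{equation}
and for pure $\rho$ the bound is attained without an ancilla.

Minimizing $|\chi|$ is a convex problem. It yields to the ground-state method that is also used for sharp uncertainty relations \cite{bkw}. Let $\eta(\beta)$ be the lowest eigenvalue of
\begin{equation}
-\frac{d^2}{dX^2}+X^2+\beta\cos kX ,
\label{lattice}
\end{equation}
and let $v_\beta$ be its positive normalized eigenfunction.

\medskip\noindent
{\bf Theorem 2.} {\it For every $k>0$, the function $\eta$ attains its maximum $E_A$ at a unique point $\beta_*>0$. The least value of $|\chi|$ under (\ref{budget}) is
\begin{equation}
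C(E,k)=\max\Big\{0,\ \sup_{\beta>0}\frac{\eta(\beta)-E}{\beta}\Big\},
\label{C}
\end{equation}
and the least error is $\frac12(1-\sqrt{1-C^2})$. It vanishes if and only if $E\ge E_A$. For $1<E\le E_A$, the only optimal state is $v_\beta$, where $\beta\in(0,\beta_*]$ is the unique solution of $E=\eta-\beta\eta'$, and $C=\eta'(\beta)$. This state is not Gaussian.}

\medskip\noindent
{\it Proof.} The function $v_\beta$ is even, so its overlap is $\chi=\langle\cos kX\rangle=\eta'(\beta)$. As before, $\eta''<0$. At $\beta=0$ we have $\eta'=e^{-k^2/4}>0$. A trial state with $\langle\cos kX\rangle<0$ shows that $\eta\to-\infty$ as $\beta\to\infty$. Hence $\eta'$ has exactly one zero $\beta_*$. The energy $\eta-\beta\eta'$ of $v_\beta$ increases strictly from $1$ to $E_A$ on $[0,\beta_*]$.

For every admissible $\rho$ and every $\beta>0$,
\begin{equation}
E+\beta|\chi|\ge\Tr\,\rho\,(h_1+\beta\cos kX)\ge\eta(\beta).
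\label{dual}
\end{equation}
The last inequality is strict unless $\rho=|v_\beta\rangle\langle v_\beta|$. For $E\le E_A$ and the stated $\beta$, this state makes both inequalities equalities. For $E\ge E_A$, the state $v_{\beta_*}$ is admissible and has $\chi=0$, while the supremum in (\ref{C}) is not positive. Finally, $v''/v$ is a polynomial for any Gaussian $v$, so a Gaussian cannot be an eigenfunction of (\ref{lattice}). \done

\medskip
This replaces the bounds (\ref{bdlr}) by an equality. Let $\mathcal D_{\bf r}$ be the channel that displaces any finite number of modes by the phase-space vector ${\bf r}$. A passive transformation preserves the total number of quanta $N$ and moves ${\bf r}-{\bf r}'$ into one mode. The remaining modes then act as ancillas. The diamond distance with inputs restricted to $\langle N\rangle\le n$, as defined in Ref.~\cite{becker}, is therefore
\begin{equation}
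\tfrac12\|\mathcal D_{\bf r}-\mathcal D_{{\bf r}'}\|_\diamond^{N,n}
=\sqrt{1-C(2n+1,|{\bf r}-{\bf r}'|)^2}.
\end{equation}
We next evaluate the energy cost in two limits.

\subsubsection{Weak coupling}

Fix $0<\alpha\le\pi/2$. As $k\to0$, the least energy at which $|\chi|\le\cos\alpha$ is possible is
\begin{equation}
E=\frac{\alpha^2}{k^2}+\gamma+o(1),\qquad \gamma=\sqrt{1-\alpha\cot\alpha}.
\label{weak}
\end{equation}

For the upper bound, mix with equal weights two real Gaussian wavepackets centred at $X=\pm X_0$, each with variance $s=1/2\gamma$. Then $\chi=e^{-k^2s/2}\cos kX_0$. This equals $\cos\alpha$ for $kX_0=\alpha-\frac12k^2s\cot\alpha+O(k^4)$. The energy is
\[
X_0^2+s+\frac1{4s}=\frac{\alpha^2}{k^2}+\gamma^2s+\frac1{4s}+O(k^2)
=\frac{\alpha^2}{k^2}+\gamma+O(k^2).
\]

For the lower bound we use the harmonic approximation theorem \cite{simon}. Let $F\ge0$ be smooth, of polynomial growth and bounded away from zero at infinity, with a finite nonempty set of zeros $\xi_i$, all nondegenerate. The theorem states that the lowest eigenvalue of $-d^2/d\xi^2+L^2F$ is $L\min_i\sqrt{F''(\xi_i)/2}+o(L)$ as $L\to\infty$.

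Choose $\beta=2\alpha/(k^2\sin\alpha)$ and put $\xi=kX$. The operator (\ref{lattice}) becomes
\[
\frac{\alpha^2}{k^2}+\beta\cos\alpha+k^2\Big(-\frac{d^2}{d\xi^2}+k^{-4}F\Big),\qquad
F=\xi^2-\alpha^2+\frac{2\alpha}{\sin\alpha}(\cos\xi-\cos\alpha).
\]
The derivative $F'=2\xi-2\alpha\sin\xi/\sin\alpha$ is negative on $(0,\alpha)$ and positive on $(\alpha,\infty)$. So $F\ge0$, its only zeros are $\pm\alpha$, and there $F''/2=\gamma^2$. Hence $\eta(\beta)=\alpha^2/k^2+\beta\cos\alpha+\gamma+o(1)$, and (\ref{dual}) completes the proof of (\ref{weak}).

The lower bound in (\ref{bdlr}) accounts only for the first term of (\ref{weak}). At $\alpha=\pi/2$ we find that an ideal measurement costs $n_A=(E_A-1)/2=\pi^2/8k^2+o(1)$ quanta. An even cat state with peaks near $\pm\pi/2k$, of the kind proposed in Ref.~\cite{gorshenin}, has this cost. Such states are therefore asymptotically optimal among all states.

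\subsubsection{Strong coupling}

For $k\ge\pi/\sqrt2$, Eq.~(\ref{bdlr}) gives no lower bound on $n_A$. We show that
\begin{equation}
n_A=\frac{k^2}{4}\,e^{-k^2/2}\,(1+o(1)),\qquad k\to\infty .
\label{strong}
\end{equation}
In terms of the number states $|j\rangle$, put $c_0=e^{-k^2/4}$ and $|\psi\rangle=\sum_{j\ge1}j^{-1}|j\rangle\langle j|\cos kX|0\rangle$. Then
\[
S\equiv\langle\psi|N|\psi\rangle=\langle\psi|\cos kX|0\rangle
=e^{-k^2/2}\sum_{j=2,4,\dots}\frac{(k^2/2)^j}{j\cdot j!}\sim\frac1{k^2},
\]
since the Poisson weights concentrate at $j\simeq k^2/2$ and asymptotically half of their sum lies on even $j$. Also $\|\psi\|^2\le S$.

Write $v_{\beta_*}$ as a multiple of $|0\rangle$ plus an orthogonal vector $\zeta$. Then $\|\zeta\|^2\le n_A$, and the Cauchy-Schwarz inequality gives $|\langle\zeta|\cos kX|0\rangle|\le\sqrt{n_AS}$. Thus
\[
0=\langle\cos kX\rangle\ge c_0-2\sqrt{n_AS}-2n_A ,
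\]
or $n_A\ge\frac14(\sqrt{S+2c_0}-\sqrt S)^2$.

Conversely, consider the even vector $|0\rangle-\delta|\psi\rangle$, whose norm is at least one. Its unnormalized overlap is real, equals $c_0$ at $\delta=0$, and is at most $c_0-2\delta S+\delta^2S$. For large $k$ it therefore vanishes at some positive $\delta\le1-\sqrt{1-c_0/S}$, and $n_A\le\delta^2S$. Both bounds are asymptotic to $c_0^2/4S$, which proves (\ref{strong}).

\subsection{Apparatus coupled to a higher spin}

Finally, replace $\sigma_z$ in (\ref{H}) by $2J_z/\hbar$, with $D\ge2$ equally likely eigenvalues. Neighbouring branches still differ by $e^{ikX}$, and their pointer densities differ by a shift of $2a$.

\medskip\noindent
{\bf Theorem 3.} {\it (i) For a position or momentum readout, the optimal state and the threshold $E_Q$ are those of Theorem 1 for every $D$. Below threshold the least error is $(1-1/D)(1+e'(\beta))$.

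(ii) For an arbitrary readout and $\nu=1$, the threshold energy $E_A^{(D)}$ for zero error obeys}
\begin{equation}
B\le E_A^{(D)}\le B+1,\qquad B=\frac{\pi^2}{3k^2}\Big(1-\frac1{D^2}\Big).
\label{D}
\end{equation}

\medskip\noindent
{\it Proof.} (i) Let $\mu_1,\dots,\mu_D$ be the shifted densities in order. The best rule succeeds with probability $D^{-1}\int\max_j\mu_j\,dq$. At each point,
\[
\max_j\mu_j\le\mu_1+\sum_{j=1}^{D-1}\max\{\mu_{j+1}-\mu_j,0\}.
\]
Integration gives $P_{\rm err}\ge(1-1/D)(1-T[\mu])$. Equality holds when $\mu$ is unimodal, as it is for $u$ and for the Dirichlet ground state. The claim now follows from Theorem 1.

(ii) Zero error requires the purified branches to be orthogonal, that is,
\begin{equation}
\Tr\,\rho\,e^{ilkX}=0,\qquad l=1,\dots,D-1 .
\label{orth}
\end{equation}
For a pure state this is also sufficient. Put $\xi_j=\pi(2j-D-1)/D$ for $j=1,\dots,D$. The average of $e^{il\xi_j}$ over $j$ vanishes for these $l$, and the average of $\xi_j^2$ is $k^2B$.

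Let $\mu(X)$ be the average of $D$ normal densities with variance $1/2$ and means $\xi_j/k$. The pure state $\sqrt\mu$ satisfies (\ref{orth}) and has $\langle X^2\rangle=B+\frac12$. Its kinetic term $\int\mu'^2/4\mu$ is at most $\frac12$, because this functional is convex in $\mu$. This proves the upper bound.

For the lower bound, consider
\[
\Phi(s)=\arccos^2(1-s)=\sum_{l\ge1}\frac{2(2s)^l}{l^2\binom{2l}{l}},\qquad 0\le s\le2 .
\]
All its derivatives are positive on $[0,2)$. Let $\Pi$ be the polynomial of degree less than $D$ that interpolates $\Phi$ at the nodes $s_j=1-\cos\xi_j$, counted with multiplicity. Every nonzero node is double, so $\prod_j(s-s_j)\ge0$ for $s\ge0$. The Hermite remainder formula then gives $\Phi\ge\Pi$ on $[0,2]$. Hence, for all real $\xi$,
\[
\xi^2\ge\Phi(1-\cos\xi)\ge\Pi(1-\cos\xi),
\]
with equality at each $\xi_j$. The right side is a trigonometric polynomial of degree less than $D$. By (\ref{orth}), its mean in $\rho$ at $\xi=kX$ is its constant term. That term also equals its average over the $\xi_j$, which is $k^2B$. Thus $E\ge\langle X^2\rangle\ge B$. \done

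\medskip
The constant $B$ is that of the variance speed limit for $D$ equally spaced orthogonal states. Margolus \cite{margolus} derived it for periodic evolutions and checked it numerically for portions of general ones. Equation (\ref{D}) fixes the full energy cost to within half a quantum. Together with (\ref{EQ}), it shows that without the self Hamiltonian
\begin{equation}
\lim_{k\to0}\frac{E_Q}{E_A^{(D)}}=\frac{3D^2}{D^2-1}.
\label{ratio}
\end{equation}

\section{Conclusions}

We have identified the preferred initial states of the Stern-Gerlach apparatus among all states of bounded mean energy. The findings are as follows. (a) For a position or momentum readout, the optimal state is the ground state of a square well whose width equals the separation of the branches, added to the energy operator. It is the same for every spin. At fixed kinetic energy the least error has the closed form (\ref{closed}). (b) For spin $1/2$ and an unrestricted readout, the optimal state is the ground state of (\ref{lattice}). This state also minimizes the off-diagonal elements of the spin density matrix. (c) Under either criterion, every Gaussian is strictly suboptimal at every energy above the bottom of the spectrum, and the optimal error reaches zero at a finite energy. (d) At weak coupling and without the self Hamiltonian, a perfect record of a spin $1/2$ costs four times as much energy if it must be readable in momentum.

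These results assume unitary evolution, noiseless readout and equal prior probabilities, and the optimal state depends on the intended readout time. For higher spin with an unrestricted readout we have located only the threshold, and the least error below it remains to be found.

\end{document}
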